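\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Guillotine Bin Packing Has an Asymptotic\\ Approximation Scheme in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $d$-dimensional guillotine bin packing, $n$ cuboids must be packed into the fewest unit cubes so that the contents of each cube can be separated by recursive end-to-end cuts. An asymptotic approximation scheme for $d=2$ has been known since 2005. For $d\ge3$, the best asymptotic ratio we know of is Caprara's $1.691^{d-1}$.

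We give an asymptotic approximation scheme for every fixed $d$, with or without rotations. It uses $(1+\eps)\opt+O(1)$ bins and $O(n\log n)$ arithmetic operations. A slower polynomial-time version uses $(1+\eps)\opt+d$ bins. We also obtain schemes for guillotine strip packing and container loading in every fixed dimension.

When the items also carry $d_v$ weights and have bounded density, we obtain the asymptotic ratio $1+\ln(d_v+1)+\eps$. This ratio does not depend on $d$, and it is optimal up to a constant factor unless $\mathrm P=\mathrm{NP}$.

All of these results rest on one structural theorem: up to an arbitrarily small loss of volume, a guillotine packing can be replaced by a bounded number of containers, without enlarging the bin.
\end{abstract}

\section{Introduction}

Bin packing has two standard multidimensional forms, and they react very differently to the dimension. For vectors with $d_v$ coordinates, the best possible asymptotic approximation ratio (AAR) is $\Theta(\log d_v)$ \cite{BCS,Sandeep}. For $d$-dimensional cuboids, the known ratios are exponential in $d$ \cite{Caprara}. Khan, Sharma and Sreenivas \cite{KSS} studied the common generalization, in which every cuboid also has $d_v$ weights. In general dimension their AAR is $(4^d+2^d)(1+\ln(d_v+1)+\eps)$, so geometry accounts for almost all of the loss.

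The algorithms of \cite{Caprara,KSS} for general $d$ produce \emph{guillotine} packings. In such a packing, the bin can be split in two by an axis-parallel hyperplane that cuts no item, each part can be split again, and so on until the items are isolated. Cutting applications require this property, since a saw or a wire passes through the whole block, and it has been studied since the work of Gilmore and Gomory \cite{GG}.

In the plane, the guillotine constraint changes the complexity of the problem. Unrestricted rectangle packing has no asymptotic polynomial-time approximation scheme (APTAS) unless $\mathrm P=\mathrm{NP}$ \cite{BCKS}, whereas Bansal, Lodi and Sviridenko \cite{BLS} gave an APTAS for guillotine packing. We show that this is not special to the plane. For guillotine packing, the exponential loss disappears in every dimension.

Formally, an item $i$ has side lengths $\ell(i)\in(0,1]^d$ and weights $v(i)\in[0,1]^{d_v}$. A set of items is a \emph{configuration} if it has a guillotine packing into the unit cube and its total weight is at most $1$ in each coordinate. In \emph{guillotine $(d,d_v)$ bin packing} (BP), we must partition the input $I$ into the fewest configurations and output their packings. Throughout, $\opt(I)$ denotes this guillotine optimum, and $d,d_v$ are constants. An item has \emph{density at most $C$} if each of its weights is at most $C$ times its volume.

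\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\eps>0$. Guillotine $(d,0)$ BP has deterministic algorithms that use
\begin{enumerate}
\item[(a)] at most $(1+\eps)\opt(I)+O_{d,\eps}(1)$ bins and $O_{d,\eps}(n\log n)$ arithmetic operations;
\item[(b)] at most $(1+\eps)\opt(I)+d$ bins and polynomial time.
\end{enumerate}
\end{theorem}

For $d=1$, part (b) is the classical guarantee of Fernandez de la Vega and Lueker \cite{VL}. We are not aware of an earlier near-linear-time scheme even for $d=2$.

\begin{theorem}\label{thm:load}
Fix $d,d_v,C,m,r$ and $\eps>0$. Suppose the items have density at most $C$ and profits $0\le p(i)\le r\vol(i)$. In polynomial time one can find $m$ disjoint configurations whose total profit is within an additive $\eps$ of the maximum.
\end{theorem}

With $p=\vol$ and $m=1$ this is container loading. The theorem finds the best guillotine fill rate up to $\eps$, even under weight limits.

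\begin{theorem}\label{thm:weights}
Fix $d,d_v,C$ and $\eps>0$. For items of density at most $C$, guillotine $(d,d_v)$ BP has a randomized polynomial-time algorithm with expected AAR $1+\ln(d_v+1)+\eps$. For arbitrary items, it has one with expected AAR $(d+1)(1+\ln(d_v+1))+\eps$.
\end{theorem}

The first ratio equals the one that \cite{BCS} obtain for vectors with $d_v+1$ coordinates. In this sense, all $d$ geometric dimensions together cost one vector dimension.

The bounded-density case still contains all of $d_v$-dimensional vector packing. Give a nonzero vector $v$ the first side $\|v\|_\infty/d_v$, and let its other sides be $1$. The density is $d_v$, and the weight constraints imply the geometric one. So by \cite{Sandeep}, the first ratio is optimal up to a constant factor unless $\mathrm P=\mathrm{NP}$.

All three theorems also hold if each item may be rotated by a prescribed set of axis permutations. In addition, we obtain an APTAS for guillotine strip packing (Corollary~\ref{cor:strip}).

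\begin{table}[ht]
\centering
\caption{AARs for guillotine packing, omitting $\eps$. Here $T_\infty\approx1.691$.}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Problem & Earlier & This paper\\ \hline
$(2,0)$ BP & $1$ \cite{BLS} & $1$\\ \hline
$(d,0)$ BP, $d\ge3$ & $T_\infty^{d-1}$ \cite{Caprara} & $1$\\ \hline
$(d,d_v)$ BP, bounded density & $(4^d+2^d)(1+\ln(d_v+1))$ \cite{KSS} & $1+\ln(d_v+1)$\\ \hline
$(d,d_v)$ BP & $(4^d+2^d)(1+\ln(d_v+1))$ \cite{KSS} & $(d+1)(1+\ln(d_v+1))$\\ \hline
\end{tabular}
\end{table}

The bounds of \cite{Caprara,KSS} also hold against the unrestricted optimum. Ours are against the guillotine optimum, and Theorem~\ref{thm:main} cannot hold against the unrestricted one for $d\ge2$ unless $\mathrm P=\mathrm{NP}$ \cite{BCKS}. The constants hidden in our bounds are computable but very large.

\subsection{Related Work}

Kenyon and R\'emila \cite{KR} gave an asymptotic scheme for planar strip packing. Caprara, Lodi and Monaci \cite{CLM} gave one for planar bin packing with two stages of cuts. The planar guillotine APTAS of \cite{BLS} is the work closest to ours. It shows in particular that a bounded number of stages is nearly optimal. In higher dimensions, an APTAS is known when all items are cubes \cite{BCKS}. Sharma \cite{Sharma} extended Caprara's harmonic algorithm to rotations. For planar guillotine knapsack, there is a pseudo-polynomial-time approximation scheme \cite{KMSW}.

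Unrestricted packing has AAR about $1.406$ in the plane \cite{BK} and about $2.54$ in three dimensions \cite{KKR}. The planar bound uses the Round-and-Approx (R\&A) framework of Bansal, Caprara and Sviridenko \cite{BCS}. That framework needs a knapsack algorithm for items with bounded profit-to-area ratio, which was given in \cite{BCJPS}. Theorem~\ref{thm:load} plays the same role here. See \cite{CKPT} for a survey.

\subsection{Technical Contribution}

Two obstacles appear in higher dimensions. First, a guillotine packing may alternate between the axes arbitrarily often. Second, an item of negligible volume may have several long sides. Such items have no natural linear order, and one bin can hold an unbounded number of them, with pairwise incomparable cross-sections.

We use two operations on trees of cuts. \emph{Peeling} discards the first few narrow slabs along each axis. The space they free lets us collect all later narrow slabs into a bounded number of stacks. \emph{Merging} replaces many trees of the same shape by a bounded number of trees. It shifts whole subtrees, one cut at a time, so it never has to compare multidimensional items.

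The operations combine in an induction on the dimension. The cross-sections of one $d$-dimensional stack behave like many $(d-1)$-dimensional bins. Each cross-section is simplified by induction, the results are merged, and the merged patterns are extruded back into the stack. The final algorithm guesses no container sizes: it suffices to round every long side, separately, to a fine set of quantiles.

Several ingredients come from earlier work. Both operations are shifting arguments descended from linear grouping \cite{VL}, and peeling serves the purpose of the stage reduction in \cite{BLS}. Treating thin items as sliceable follows \cite{KR}. Bounding the dual prices by a multiple of the volume follows \cite{BCS,BCJPS}. From \cite{KSS} we take Lemma~\ref{lem:slack} and the precaution of rounding the items before sampling.

\section{Preliminaries and Notation}

A \emph{box} is a vector $B$ of $d$ positive side lengths, and $\vol(B)$ is their product. Boxes are compared coordinatewise, and $\one$ is the unit cube. Functions on items extend to sets by summation. Clearly $\vol(I)\le\opt(I)$. Unless stated otherwise, items have density at most $C$, where $C\ge1$.

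\begin{definition}
A \emph{guillotine tree} on $B$ is an ordered binary tree of boxes with root $B$. Each internal node has an axis $a$. Its two children agree with it on the other axes, and their sides along $a$ add up to its own. The \emph{shape} of the tree consists of the binary tree and the axes, without the lengths. A \emph{guillotine packing} assigns the items to distinct leaves, with $\ell(i)\le u$ when item $i$ is in leaf $u$.
\end{definition}

We use the following facts freely.
\begin{itemize}
\item A leaf may be replaced by a guillotine tree on it.
\item If $B\le B'$, a tree on $B$ can be \emph{enlarged} to a tree on $B'$ of the same shape, in which no leaf is smaller. At each cut, give the extra length along the cut axis to the second child. In particular, an empty leaf can be removed by enlarging its sibling.
\item Place each item in the lowest corner of its leaf. The items inside any sub-box form a guillotine packing of that sub-box. A section by an axis-parallel hyperplane that contains no cut and no face of an item is a guillotine packing in dimension $d-1$.
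\item Whether a constant number of boxes has a guillotine packing can be tested with a constant number of operations. Try every shape and every assignment to the leaves, and compute the smallest enclosing boxes from the bottom up.
\end{itemize}

Given a threshold $\delta\in(0,1)$, a side of an item is \emph{thin} if it is less than $\delta$, and \emph{long} otherwise. Let $T(i)$ be the set of axes along which $i$ is thin. The item is \emph{big} if $T(i)=\emptyset$. Its \emph{mass} is $c(i)=\prod_{a\in T(i)}\ell_a(i)$, so a big item has mass $1$. We have
\begin{equation}\label{eq:mass}
\vol(i)\le c(i)\le\delta^{-d}\vol(i).
\end{equation}
A quantity is \emph{bounded} if it is at most a computable function of the fixed parameters, such as $d,d_v,C,\delta,\eps$, whatever the items are.

\section{Simple Algorithms}

This section collects standard shelf-packing bounds in the form we need.

\begin{lemma}\label{lem:shelf}
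Let $B\le\one$ be a $k$-dimensional box, $k\ge1$. Suppose all sides of the items are at most $\mu\le1$, and their total volume is at most $\vol(B)-2k\mu$. Then they have a guillotine packing into $B$, which can be found with $O(n\log n)$ operations.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$, and assume there is an item, so that $\vol(B)>2k\mu$. Put $A=\prod_{a<k}B_a-2(k-1)\mu>2\mu$.

Call the last side of an item its height, and the product of the other sides its base. Sort the items by decreasing height, and split the list greedily into groups of total base at most $A$. By induction each group fits on one shelf. Every group but the last has total base more than $A-\mu$, and its items are at least as high as the next shelf. So, if $V$ is the total volume, the shelves have total height at most $\mu+V/(A-\mu)$. This is at most $B_k$, because
\[(A-\mu)(B_k-\mu)\ge\vol(B)-2k\mu\ge V.\qedhere\]
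\end{proof}

\begin{lemma}\label{lem:simple}
Let $b_0=4(4d)^d$ and $b=b_0+2C$. Any set $S$ can be packed into at most $b\vol(S)+2^d$ configurations with $O(n\log n)$ operations. If weights are ignored, $b$ can be replaced by $b_0$.
\end{lemma}

\begin{proof}
Use the threshold $\delta=1/(4d)$, and treat each of the $2^d$ sets $T(i)$ separately. Give item $i$ the size $\max\{\min\{2c(i),1\},\|v(i)\|_\infty\}$, and run Next-Fit on these sizes. The number of groups is at most twice the total size plus $2^d$, which gives the bound by \eqref{eq:mass}.

Each group satisfies the weight constraints. It is either a single big item or has mass at most $1/2$. In the second case, apply Lemma~\ref{lem:shelf} along the thin axes and give each item the full length of the other axes.
\end{proof}

\begin{lemma}\label{lem:tiny}
There is a $\zeta>0$, depending only on $d$, such that any set of volume at most $\zeta$ has a guillotine packing into $d$ bins, if weights are ignored. The packing can be found in polynomial time.
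\end{lemma}

\begin{proof}
Let $h=2^{-d-1}$ and $\zeta=\min\{h^d,1/(2b_0)\}$. Assign each item to an axis along which its side is at most $h$. Consider the items assigned to axis $a$. Stretching this axis by $1/h$ and applying Lemma~\ref{lem:simple} packs them into at most $b_0\zeta/h+2^d$ slabs of thickness $h$. The total thickness is at most $1$.
\end{proof}

\section{Structure of Guillotine Packings}

Fix a threshold $\delta$. We first allow items to be divided freely along their thin axes.

\begin{definition}\label{def:assign}
A \emph{cell} is a box $u\le\one$ together with a set $T_u$ of axes. Its \emph{capacity} is $\capa(u)=\prod_{a\in T_u}u_a$. It \emph{accepts} item $i$ if $T(i)=T_u$ and $\ell_a(i)\le u_a$ for all $a\notin T_u$. A \emph{pattern} is a guillotine tree whose leaves are cells.

Consider finitely many patterns $P$ with multiplicities $y_P>0$, and items $i$ with multiplicities $x_i>0$. An \emph{assignment} consists of numbers $f(i,P,u)\ge0$, which are zero unless the cell $u$ of $P$ accepts $i$, such that
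\[\sum_{P,u}f(i,P,u)\le x_i\quad\text{for all }i,\qquad
\sum_i c(i)f(i,P,u)\le y_P\capa(u)\quad\text{for all }P,u.\]
Its \emph{loss} is $\sum_i\vol(i)\bigl(x_i-\sum_{P,u}f(i,P,u)\bigr)$. Multiplicities are $1$ unless specified.
\end{definition}

\subsection{Merging Trees of the Same Shape}

\begin{lemma}[Merging]\label{lem:merge}
Let $P_1,P_2,\dots$ be finitely many guillotine trees on $B$, all of one shape with $s$ leaves. Let their multiplicities $y_j$ sum to $X$, and let $k\ge1$ be an integer. Then there are at most $k^{s-1}$ trees $P'_h$ on $B$, of the same shape and with multiplicities $y'_h$ summing to $X$, with the following property. For every leaf $u$ of the shape, there are numbers $g_u(j,h)\ge0$ with
\[\sum_h g_u(j,h)\le y_j,\qquad \sum_j g_u(j,h)\le y'_h,\qquad
\sum_{j,h}g_u(j,h)\ge\Bigl(1-\frac{s-1}{k}\Bigr)X,\]
and $g_u(j,h)>0$ only if leaf $u$ of $P_j$ is at most leaf $u$ of $P'_h$.
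\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=1$ is trivial. Let the root have axis $a$, and let its left and right subtrees have $s_1$ and $s_2$ leaves.

Sort the trees by increasing side of their left child along $a$. Divide the sorted list into groups $G_1,\dots,G_k$ of multiplicity $X/k$ each, splitting multiplicities where necessary. Let $\theta_t$ be the largest such side in $G_t$. Cutting $B$ at $\theta_t$ along $a$ gives a left box $L_t$ and a right box $R_t$.

The left subtrees of $G_t$ can be enlarged to trees on $L_t$. For $t<k$, the right subtrees of $G_{t+1}$ can be enlarged to trees on $R_t$. Apply induction to each of these families. On $R_k$, take any one tree of the required shape, with multiplicity $X/k$.

For each $t$, we now have at most $k^{s_1-1}$ trees on $L_t$ and at most $k^{s_2-1}$ trees on $R_t$. Each family has total multiplicity $X/k$. Join every left tree, of multiplicity $\alpha$, to every right tree, of multiplicity $\beta$, and give the result multiplicity $\alpha\beta/(X/k)$. This preserves the multiplicity of each subtree. Over all $t$, it produces at most $k\cdot k^{s_1-1}k^{s_2-1}=k^{s-1}$ trees.

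Divide the numbers $g_u$ from the induction among the joined trees in proportion to multiplicity. For a leaf on the left, the unmatched multiplicity is at most $(s_1-1)X/k$. For a leaf on the right, it is at most $X/k$ from $G_1$, plus $(s_2-1)X/k$ from the induction. Both are at most $(s-1)X/k$.
\end{proof}

The lemma also transfers assignments. Suppose the $P_j$ are patterns that have the same sets $T_u$, and give these sets to the $P'_h$. Move a share $g_u(j,h)/y_j$ of the contents of cell $u$ of $P_j$ to cell $u$ of $P'_h$. The new cell is no smaller, so it accepts these items, and the capacity constraints hold. The contents of a cell of $P_j$ have volume at most $y_j$. Summing the unmatched contents over the $s$ leaves, we see that
\begin{equation}\label{eq:merge}
\text{merging increases the loss by at most }s^2X/k.
\end{equation}

\subsection{Peeling}

A \emph{stack} is a guillotine packing of a box in which all items are thin along one common axis.

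\begin{lemma}[Peeling]\label{lem:peel}
Let $0<\eta\le\delta$, and consider a guillotine packing of $B\le\one$. After discarding items of volume at most $2d\eta\vol(B)$, the rest can be placed in the leaves of a new guillotine tree on $B$ with at most $5d^2/\eta+1$ leaves. Each leaf holds one of the following:
\begin{enumerate}
\item[(i)] at most one item;
\item[(ii)] a stack;
\item[(iii)] a node of the original tree, with its packing, of volume at most $\vol(B)/2$.
\end{enumerate}
The nodes in (iii) are disjoint in the original packing.
\end{lemma}

\begin{proof}
Walk from the root to a leaf, always entering a child of larger or equal volume. Let $B^1=B,B^2,\dots$ be the boxes visited. Step $t$ leaves behind a \emph{slab} $S_t$, cut from $B^t$ along an axis $a_t$. Its side along $a_t$ is its \emph{thickness}, and its other sides are those of $B^t$. The slabs are disjoint and have volume at most $\vol(B)/2$. We call a slab cut along $a$ an $a$-slab. It is \emph{narrow} if its thickness is less than $\eta B_a$, and \emph{wide} otherwise. All items of a narrow $a$-slab are thin along $a$.

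\emph{Discarding.} For each axis $a$, discard narrow $a$-slabs in order of occurrence until their total thickness reaches $\eta B_a$ or none remain. The discarded thickness is less than $2\eta B_a$. This gives the bound on the volume.

\emph{Grouping.} Divide the sequence of kept slabs into consecutive groups. A wide slab is a group by itself. A narrow $a$-slab joins the current group, except in the following cases, in which it starts a new one:
\begin{itemize}
\item it is the first kept narrow $a$-slab;
\item the current group is a wide slab;
\item the thickness of the $a$-slabs in the group would exceed $\eta B_a$.
\end{itemize}
There are at most $d/\eta$ wide slabs. The third case occurs at most $2/\eta$ times per axis: each occurrence involves thickness more than $\eta B_a$, and each slab is involved at most twice. So there are at most $d+4d/\eta\le5d/\eta$ groups.

\emph{Cutting again.} Start from $B$ and process the groups in order. For each axis $a$ that occurs in the group, cut one block from the remaining box along $a$. Its thickness is the total thickness of the group's $a$-slabs. Along no axis do we cut off more than the original walk did. So the last remaining box can hold the leaf at which the walk ended.

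Let $S_t$ be a kept slab and let $e\ne a_t$ be another axis. We claim that the block of $S_t$ has side at least $B^t_e$ along $e$. Let $w$ be the total thickness of the $e$-slabs in earlier groups. If the group of $S_t$ has no $e$-slab, then the side is $B_e-w\ge B^t_e$.

Otherwise the group consists of narrow slabs, and the side is at least $B_e-w-\eta B_e$. Since a narrow $e$-slab was kept, the discarded $e$-slabs have total thickness at least $\eta B_e$. They all precede the first kept narrow $e$-slab. That slab starts the group of $S_t$ or an earlier group, so they all precede $S_t$. Hence $B^t_e\le B_e-w-\eta B_e$, which proves the claim.

Thus every block holds its slabs side by side. A block of narrow slabs is a stack, and a block with a wide slab is of type (iii).
\end{proof}

\subsection{The Structural Theorem}

\begin{theorem}\label{thm:structure}
For all $d\ge0$ and $\delta,\eps\in(0,1)$, there is a $K_0(d,\delta,\eps)$ with the following property. If a set $J$ has a guillotine packing into a $d$-dimensional box $B\le\one$, then $J$ has an assignment of loss at most $\eps$ to a single pattern on $B$ with at most $K_0$ cells. Every cell with $T_u=\emptyset$ receives one whole item or nothing.
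\end{theorem}

\begin{proof}
We use induction on $d$. In dimension $0$, all volumes, masses and capacities are empty products, equal to $1$. A packing has at most one item, so one cell suffices.

Let $d\ge1$. Choose an integer $D$ with $2^{-D}<\delta^d$, and let $\eta=\min\{\delta,\eps/(4dD)\}$. Apply Lemma~\ref{lem:peel} to $B$, then to all resulting nodes of type (iii), and so on for $D$ rounds. The nodes treated in one round are disjoint, so we discard volume at most $2d\eta D\le\eps/2$ in all. A node left after the last round has volume less than $\delta^d$. One of its sides is less than $\delta$, so it is a stack.

We now have a tree on $B$ with at most $M=(5d^2/\eta+1)^D$ leaves, each holding a stack or at most one item. A leaf with a single item $i$ becomes a cell with $T_u=T(i)$, and an empty leaf becomes an unused cell. It remains to replace each stack by a pattern of bounded size, with loss at most $2\eps'$, where $\eps'=\eps/(4M)$.

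\emph{Taking sections.} Consider a stack with common thin axis $a$, and let $X\le1$ be the side of its box along $a$. The cuts and item faces orthogonal to $a$ divide $[0,X]$ into finitely many intervals. The section over each interval is a $(d-1)$-dimensional guillotine packing, and all these packings are in the same box. Give each section the length of its interval as multiplicity. The projection $i'$ of item $i$ then has total multiplicity $\ell_a(i)$, and
\begin{equation}\label{eq:project}
T(i)=T(i')\cup\{a\},\qquad c(i)=\ell_a(i)\,c(i'),\qquad \vol(i)=\ell_a(i)\vol(i').
\end{equation}
By induction, replace each section by a pattern with at most $K_1=K_0(d-1,\delta,\eps')$ cells. This gives an assignment of the projected items with loss at most $\eps'X$.

\emph{Merging.} Classify these patterns by their shape and their sets $T_u$. The number of classes is bounded. Apply Lemma~\ref{lem:merge} to each class, with $k=\lceil K_1^2/\eps'\rceil$. We get a bounded number of patterns $P$, whose multiplicities $y_P$ sum to $X$. By \eqref{eq:merge}, they have an assignment $f$ of loss at most $2\eps'$.

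\emph{Extruding.} Cut the box of the stack along $a$ into one layer of thickness $y_P$ for each $P$. Cut this layer along the other axes as in $P$. A cell $u$ of $P$ becomes a $d$-dimensional cell, to which we give the set $T_u\cup\{a\}$. Its capacity is $y_P\capa(u)$. Assign to it the fraction $f(i',P,u)/\ell_a(i)$ of item $i$. By \eqref{eq:project}, this is a valid assignment with the same loss as $f$. None of these cells has an empty set of axes, which proves the last assertion.
\end{proof}

\subsection{Containers}

From now on, $1/\delta$ is an integer and $\delta\le1/(2C)$. The \emph{color} $\pi(i)$ of an item is the vector $v(i)/c(i)$, with each coordinate rounded up to a multiple of $\delta^d/4$. Each coordinate of $v(i)/c(i)$ is at most $C$, so the number of colors is bounded. If $d_v=0$, there is one color and weights can be ignored. The \emph{rounded weight} of $i$ is $\tilde v(i)=c(i)\pi(i)$. By \eqref{eq:mass},
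\begin{equation}\label{eq:weight}
v_j(i)\le\tilde v_j(i)\le v_j(i)+\vol(i)/4.
\end{equation}

A \emph{$\gamma$-container} is a cell $u$ with a color $\pi_u$, whose sides along $T_u$ are multiples of $\gamma$. We call these its thin sides and the others its long sides, whatever their lengths. It accepts the items of color $\pi_u$ that the cell accepts. Its \emph{weight} is $\capa(u)\pi_u$. Assignments to containers are defined as in Definition~\ref{def:assign}.

\begin{lemma}\label{lem:containers}
For all $\delta$ and $\eps_0\in(0,1)$ there are constants $K$ and $\gamma>0$ with the following property. If $J$ has a guillotine packing into one bin, then $J$ has an assignment of loss at most $\eps_0$ to at most $K$ $\gamma$-containers. These containers have a guillotine packing into one bin, and their total weight is at most $\tilde v(J)$. Each container with $T_u=\emptyset$ holds one whole item.
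\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:structure} with loss $\eps_0/2$, and omit the unused cells. A cell holding a big item takes the color of that item. Cut every other cell, along one axis of $T_u$, into one piece for each color assigned to it and possibly some waste. Make the capacity of each piece equal to the assigned mass of its color. The number of pieces is at most a constant $K$, and their total weight is at most $\tilde v(J)$.

Let $\gamma=1/\lceil2dK/\eps_0\rceil$. Round the thin sides down to multiples of $\gamma$, deleting pieces that vanish. Each capacity drops by at most $d\gamma$. Removing this much mass from each piece adds at most $Kd\gamma\le\eps_0/2$ to the loss.
\end{proof}

\section{The Approximation Scheme}\label{sec:aptas}

\subsection{Classifying and Rounding Items}\label{sec:round}

Fix $\eps\in(0,1)$. For a threshold $\delta$, let $\eps_0=\eps\delta^d$, and take $K$ and $\gamma$ from Lemma~\ref{lem:containers}. Choose $\delta'<\delta$ such that $1/\delta'$ is an integer and
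\begin{equation}\label{eq:delta}
b\bigl((2d+2)K+d_v\bigr)\delta'\le\eps.
\end{equation}
An item is \emph{medium} if it has a side in $[\delta',\delta)$.

Start with $\delta=1/\lceil2C\rceil$ and iterate the map $\delta\mapsto\delta'$ to get $\lceil d/\eps\rceil$ disjoint ranges. An item is medium for at most $d$ of them. Choose a range whose medium items have volume at most $\eps\vol(I)$. By Lemma~\ref{lem:simple}, they fit into $b\eps\opt(I)+2^d$ bins. Let $I'$ be the set of the other items. The chosen $\delta$ comes from a fixed finite list, so everything that depends on it is a constant.

Next we round the long sides. Let $N$ be a constant that is fixed in Lemma~\ref{lem:lp}. Give each pair $(i,a)$ with $i\in I'$ and $\ell_a(i)\ge\delta$ the measure $\vol(i)$. The total measure is $W\le d\vol(I')$. For $j=1,\dots,N$, let $q_j$ be the least length such that the pairs with $\ell_a(i)\le q_j$ have measure at least $jW/N$. Put $q_0=0$ and $Q=\{q_1,\dots,q_N\}$, with $Q=\emptyset$ if there are no long sides. Then
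\begin{equation}\label{eq:gap}
\text{the pairs with }q_{j-1}<\ell_a(i)<q_j\text{ have measure at most }d\vol(I')/N.
\end{equation}
For a long side $\ell$, let $\ell^+$ be the least element of $Q$ that is at least $\ell$.

The \emph{class} of an item consists of $T(i)$, $\pi(i)$ and the rounded long sides $\ell_a(i)^+$. The number of classes is bounded. We also view each class $\kappa$ as a subset of $I'$.

\subsection{A Linear Program of Constant Size}

A \emph{container of class $\kappa$} is a $\gamma$-container whose set of axes, color and long sides are exactly those of $\kappa$. A \emph{layout} is a multiset of at most $K$ such containers that has a guillotine packing into one bin and weight at most $1$ in each coordinate. The number of layouts is bounded, and they can be listed with a constant number of operations.

Let $\capa_\kappa(L)$ be the total capacity of the containers of class $\kappa$ in layout $L$. For $S\subseteq I'$, define
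\[\LP(S)=\min\Bigl\{\sum_L y_L+b\sum_\kappa z_\kappa\ :\ 
\sum_L\capa_\kappa(L)\,y_L+z_\kappa\ge c(S\cap\kappa)\ \ \forall\kappa,\quad y,z\ge0\Bigr\}.\]

\begin{lemma}\label{lem:lp}
There is a constant $N$ for which the following holds. If $I'$ has a guillotine packing into $m$ bins, each of rounded weight at most $1$ in every coordinate, then $\LP(I')\le(1+3b\eps)m$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:containers} to every bin. The total loss is at most $\eps_0m$. Ignore bins without containers, and describe each other bin by a guillotine tree with exactly one leaf per container.

\emph{Merging the bins.} Group the trees by their shape and by the set $T_u$, the color and the thin sides of the container in each leaf. The number of groups is bounded. Apply Lemma~\ref{lem:merge} to each group, with $k=\lceil K^2/\eps_0\rceil$. This gives at most $K'$ trees $P$, with multiplicities $y_P$ of sum at most $m$. The constant $K'$ does not depend on $N$.

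In each leaf of a new tree, place a container with the set $T_u$, color and thin sides that its group prescribes, and with the long sides of the leaf itself. It fits if the leaf is matched to some old leaf; otherwise we leave the leaf empty. The containers of each new tree have total weight at most $1$ in every coordinate. A new container has the same capacity as the old ones matched to it, and it accepts their items. So the assignment transfers as in \eqref{eq:merge}, and the total loss is now at most $2\eps_0m$.

\emph{Passing to the quantiles.} The long sides of the new containers form a set $\Theta$ of at most $dKK'$ numbers. Discard every item that has a long side $\ell$ with $\ell\le\theta<\ell^+$ for some $\theta\in\Theta$. In that case $\ell$ and $\theta$ lie in the same open interval $(q_{j-1},q_j)$. By \eqref{eq:gap} and $\vol(I')\le m$, the discarded volume is at most $d^2KK'm/N$. Take $N=\lceil d^2KK'/\eps_0\rceil$. The total loss is then at most $3\eps_0m$, and the rounded long sides of every item still assigned to a container fit into that container.

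\emph{One class per container.} For each tree $P$, let each container $u$ choose at most one class at random. It chooses $\kappa$ with probability equal to the mass of $\kappa$ assigned to it, divided by $y_P\capa(u)$. Shrink its long sides to those of the chosen class, or delete it if it chose none. The result is a layout.

Let $y_L=\sum_P y_P\Pr[P\text{ yields }L]$. Then $\sum_Ly_L\le m$, and $\sum_L\capa_\kappa(L)y_L$ equals the assigned mass of class $\kappa$. Let $z_\kappa$ be the unassigned mass of $\kappa$. By \eqref{eq:mass}, $\sum_\kappa z_\kappa\le3\eps_0m/\delta^d=3\eps m$.
\end{proof}

\subsection{Packing Algorithm}

\begin{lemma}\label{lem:pack}
Any $S\subseteq I'$ can be packed into $(1+\eps)\LP(S)+O(1)$ configurations with $O(n\log n)$ operations.
\end{lemma}

\begin{proof}
Solve the LP and open $\lceil y_L\rceil$ bins with layout $L$. Their number is $m_0\le\sum_Ly_L+O(1)$. Fill the containers one at a time with items of their class, as long as such items remain.

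A container for big items takes one item. Any other container $u$ takes items until the next one would raise its mass above $\capa(u)-2d\delta'$. No item is medium, so all thin sides are less than $\delta'$. Lemma~\ref{lem:shelf}, applied along the axes $T_u$, therefore packs these items into $u$. Their weight is at most the weight of $u$.

Each non-big item has mass less than $\delta'$. So if a class is not exhausted, each of its containers receives mass at least $\capa(u)-(2d+1)\delta'$. The unpacked items thus have mass, and hence volume, at most $\sum_\kappa z_\kappa+(2d+1)\delta'Km_0$. By Lemma~\ref{lem:simple} and \eqref{eq:delta}, they fit into $b\sum_\kappa z_\kappa+\eps m_0+2^d$ further bins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Pack the medium items by Lemma~\ref{lem:simple}, compute $Q$ by sorting, and pack $I'$ by Lemma~\ref{lem:pack}. There are no weights, so Lemma~\ref{lem:lp} applies with $m=\opt(I)$. We use at most
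\[\bigl((1+\eps)(1+3b\eps)+b\eps\bigr)\opt(I)+O(1)\]
bins. Since $b$ does not depend on $\eps$, rescaling $\eps$ completes the proof.
\end{proof}

\section{Container Loading and Strip Packing}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
Fix an optimal solution. Its volume is at most $m$. Try all the ranges $[\delta',\delta)$ of Section~\ref{sec:round}, each time deleting the medium items from the input. For some range, this removes volume at most $\eps m$ from the optimal solution.

Apply Lemma~\ref{lem:containers} to what remains of each of the $m$ bins, losing volume at most $\eps m$ more. Delete empty containers. Shrink each long side of a container to the largest corresponding side of an item assigned to it. Each long side is now a side of an input item, and each thin side is a multiple of $\gamma$. So in polynomial time we can enumerate the containers of every bin, together with the distinct big items that occupy the containers with $T_u=\emptyset$. We keep the choices in which the containers of each bin have a guillotine packing.

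For each choice, solve a linear program that assigns the non-big items fractionally to containers that accept them, with maximum profit. Each item is used at most once. There is a capacity constraint for each container. There are also $d_v$ constraints for each bin, which bound its true weights, including those of its big items. For the right choice, the profit of this solution and of the big items is at least the optimum minus $2r\eps m$.

The feasible region is a product of simplices, one per item, intersected with at most $m(K+d_v)$ half-spaces. So a vertex has at most $m(K+d_v)$ items with a fractional variable. Remove these items. Then remove items from each non-big container $u$ until it is empty or has mass at most $\capa(u)-2d\delta'$. Lemma~\ref{lem:shelf} packs the rest.

The two removals cost volume at most $m\bigl(K+d_v+(2d+1)K\bigr)\delta'$, which is at most $\eps m$ by \eqref{eq:delta}. The total loss of profit is at most $3r\eps m$. Rescale $\eps$.
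\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Part (a), run with $\eps/2$, uses at most $(1+\eps/2)\opt(I)+A$ bins for a constant $A$. This suffices when $\opt(I)\ge2A/\eps$.

For every positive integer $m<2A/\eps$, also run Theorem~\ref{thm:load} with $p=\vol$ and error $\zeta$. If the unpacked volume is at most $\zeta$, complete the packing with $d$ more bins by Lemma~\ref{lem:tiny}. This succeeds when $m=\opt(I)$. Return the best packing found.
\end{proof}

In guillotine strip packing, we seek the least height $h^*$ such that the items have a guillotine packing into the box $(1,\dots,1,h^*)$. Items have height at most $1$ and fixed orientation.

\begin{corollary}\label{cor:strip}
For fixed $d$ and $\eps\in(0,1)$, a guillotine strip packing of height $(1+\eps)h^*+O(d/\eps)$ can be found in polynomial time.
\end{corollary}

\begin{proof}
Let $H=\lceil1/\eps\rceil$. In an optimal packing, every item lies in one of the height ranges $[jH,(j+1)H+1]$, where $0\le j\le h^*/H$. So the items have a guillotine packing into at most $h^*/H+1$ bins of height $H+1$. Apply Theorem~\ref{thm:main}(b) to such bins, after scaling the last axis, and stack the resulting bins. The height is at most
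\[(H+1)\bigl((1+\eps)(h^*/H+1)+d\bigr)\le(1+\eps)^2h^*+O(d/\eps).\]
Rescale $\eps$.
\end{proof}

\section{Using the Round-and-Approx Framework}

The next lemma creates room for rounding the weights. It is from \cite{KSS}, and we include the short proof.

\begin{lemma}\label{lem:slack}
A configuration can be split into at most $d_v+1$ sets, each of which is a single item or has all its weights at most $3/4$.
\end{lemma}

\begin{proof}
Make a singleton of every item that has a weight above $1/2$, and charge it to such a coordinate. No coordinate is charged twice, and in a charged coordinate the other items weigh less than $1/2$ together.

List the other items in any order. For each uncharged coordinate, cut the list after the shortest prefix of weight at least $1/4$ in that coordinate, if there is one. Both sides of the cut weigh at most $3/4$ in that coordinate. There are at most $d_v$ singletons and cuts in total.
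\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights} for bounded density]
Put $\rho=d_v+1$ and $\opt=\opt(I)$. Before making any random choice, pack the medium items and fix $\delta$, $I'$ and the classes as in Section~\ref{sec:round}.

\emph{The rounded instance.} Apply Lemma~\ref{lem:slack} to each bin of an optimal packing of $I'$. By \eqref{eq:weight}, a part with weights at most $3/4$ has rounded weights at most $1$. This covers non-big singletons, whose weights are at most $C\delta\le1/2$. A big singleton also has rounded weights at most $1$, because $1$ is a multiple of $\delta^d/4$. Lemma~\ref{lem:lp} gives
\begin{equation}\label{eq:rho}
\LP(I')\le(1+3b\eps)\rho\opt.
\end{equation}

\emph{The configuration LP.} Let $r=1/(\eps\delta^d)$, and let $J$ range over the configurations of $I'$. Consider
\[\min\Bigl\{\sum_Jx_J+r\sum_i\vol(i)w_i\ :\ \sum_{J\ni i}x_J+w_i\ge1\ \ \forall i\in I',\quad x,w\ge0\Bigr\}.\]
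Its value is at most $\opt$. The dual maximizes $p(I')$ subject to $0\le p(i)\le r\vol(i)$ and $p(J)\le1$ for all $J$.

For $V=1,2,\dots$, run the ellipsoid method on the dual constraints together with $p(I')\ge V$. When a point $p$ satisfies the explicit constraints, use Theorem~\ref{thm:load} to find a configuration $J$ whose profit is within $\eps$ of the maximum. If $p(J)>1$, we have a violated constraint. Otherwise $p/(1+\eps)$ is dual feasible, so $V\le(1+\eps)\opt$, and we move to the next $V$.

For some $V\le(1+\eps)\opt+1$, the method therefore proves infeasibility using polynomially many configurations. Solving the primal over those configurations gives a solution $(x,w)$ of cost less than $V$. We may assume that $w_i\le1$. By \eqref{eq:mass}, $\sum_ic(i)w_i\le\eps V$.

\emph{Sampling.} Draw $R=\lceil\|x\|_1\ln\rho\rceil$ configurations independently, choosing $J$ with probability $x_J/\|x\|_1$. Pack each into a bin, omitting repeated items. Let $S$ be the set of uncovered items of $I'$. By convexity,
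\[\Pr[i\in S]\le\rho^{-(1-w_i)}\le1/\rho+w_i.\]

Let $X_\kappa=c(S\cap\kappa)$. A configuration has mass at most $\delta^{-d}$, so changing one sample changes $X_\kappa$ by at most $\delta^{-d}$. By the Efron--Stein inequality, $X_\kappa$ has variance at most $R\delta^{-2d}$. Hence the excess $Z_\kappa=\max\{0,X_\kappa-c(\kappa)/\rho\}$ satisfies
\[\E Z_\kappa\le\sum_{i\in\kappa}c(i)w_i+\delta^{-d}\sqrt R.\]

\emph{The residual instance.} Divide an optimal solution of $\LP(I')$ by $\rho$, and add $Z_\kappa$ to each $z_\kappa$. The result is feasible for $\LP(S)$. The number of classes is bounded, so \eqref{eq:rho} gives
\[\E\LP(S)\le(1+3b\eps)\opt+b\eps V+O(\sqrt R).\]
Pack $S$ by Lemma~\ref{lem:pack}. The last term above is at most $\eps\opt+O(1)$. Add the $R$ sampled bins and the bins for the medium items. The expected total is at most $(1+\ln\rho+A'\eps)\opt+O(1)$, where $A'$ depends only on $d$, $d_v$ and $C$. Rescale $\eps$.
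\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights} for arbitrary items]
Assume $d_v\ge1$, and let $C=d_v/\zeta$. Pack the items of density at most $C$ by the first part.

Treat the other items as vectors. As noted after Theorem~\ref{thm:weights}, vector packing is a bounded-density instance. So the first part divides them into sets that respect the weights, and the expected number of sets is at most $(1+\ln(d_v+1)+\eps)\opt(I)+O(1)$. Each such set $J$ has
\[\vol(J)\le\sum_{i\in J}\|v(i)\|_\infty/C\le d_v/C=\zeta.\]
By Lemma~\ref{lem:tiny}, it needs at most $d$ bins. Add the two packings and rescale $\eps$.
\end{proof}

\section{Rotations}

Suppose each item has a nonempty set of allowed axis permutations. Volume, mass, color and being medium do not depend on the orientation. Neither does $Q$, which was formed from the sides along all axes together.

Add the set of allowed permutations to the description of a class. A container of class $\kappa$ now carries the label $\kappa$, and it may have the set of axes and the long sides of any allowed orientation of $\kappa$. The numbers of classes and layouts remain bounded. In the proof of Theorem~\ref{thm:load}, let a container accept an item if it accepts an allowed orientation of it. Lemmas~\ref{lem:simple} and~\ref{lem:tiny} may use any allowed orientations.

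Each existence argument starts from a given packing. Fix the orientations used in that packing, and the argument applies unchanged. This proves Theorems~\ref{thm:main}, \ref{thm:load} and~\ref{thm:weights} with rotations.

\begin{thebibliography}{99}
\bibitem{BCJPS} N.~Bansal, A.~Caprara, K.~Jansen, L.~Pr\"adel and M.~Sviridenko. A structural lemma in 2-dimensional packing, and its implications on approximability. ISAAC, 2009.
\bibitem{BCS} N.~Bansal, A.~Caprara and M.~Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{BCKS} N.~Bansal, J.~Correa, C.~Kenyon and M.~Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. \emph{Math. Oper. Res.} 31, 2006.
\bibitem{BK} N.~Bansal and A.~Khan. Improved approximation algorithm for two-dimensional bin packing. SODA, 2014.
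\bibitem{BLS} N.~Bansal, A.~Lodi and M.~Sviridenko. A tale of two dimensional bin packing. FOCS, 2005.
\bibitem{Caprara} A.~Caprara. Packing $d$-dimensional bins in $d$ stages. \emph{Math. Oper. Res.} 33, 2008.
\bibitem{CLM} A.~Caprara, A.~Lodi and M.~Monaci. Fast approximation schemes for two-stage, two-dimensional bin packing. \emph{Math. Oper. Res.} 30, 2005.
\bibitem{CKPT} H.~Christensen, A.~Khan, S.~Pokutta and P.~Tetali. Approximation and online algorithms for multidimensional bin packing: a survey. \emph{Comput. Sci. Rev.} 24, 2017.
\bibitem{VL} W.~Fernandez de la Vega and G.~Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica} 1, 1981.
\bibitem{GG} P.~Gilmore and R.~Gomory. Multistage cutting stock problems of two and more dimensions. \emph{Oper. Res.} 13, 1965.
\bibitem{KKR} D.~Kar, A.~Khan and M.~Rau. Improved approximation algorithms for three-dimensional bin packing. ICALP, 2025.
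\bibitem{KR} C.~Kenyon and E.~R\'emila. A near-optimal solution to a two-dimensional cutting stock problem. \emph{Math. Oper. Res.} 25, 2000.
\bibitem{KMSW} A.~Khan, A.~Maiti, A.~Sharma and A.~Wiese. On guillotine separable packings for the two-dimensional geometric knapsack problem. SoCG, 2021.
\bibitem{KSS} A.~Khan, E.~Sharma and K.~V.~N.~Sreenivas. Geometry meets vectors: approximation algorithms for multidimensional packing. arXiv preprint, June 2021.
\bibitem{Sandeep} S.~Sandeep. Almost optimal inapproximability of multidimensional packing problems. FOCS, 2021. arXiv:2101.02854.
\bibitem{Sharma} E.~Sharma. Harmonic algorithms for packing $d$-dimensional cuboids into bins. FSTTCS, 2021.
\end{thebibliography}

\end{document}
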